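\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\three}{\mathbf{3}}
\newcommand{\tthree}{\widetilde{\mathbf{3}}}
\newcommand{\four}{\mathbf{4}}
\newcommand{\five}{\mathbf{5}}

\begin{document}

\title[A sum formula and the Cherednik algebra of type $H_3$]{A sum formula and the irreducible characters of the rational Cherednik algebra of type $H_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balagovi\'c and Puranik which determines the irreducible characters in category $\mathcal{O}$ for the rational Cherednik algebra $H_c(H_3,\h)$, for every $c\in\mathbb{C}$. The main tool is a Jantzen sum formula, which we prove for all finite Coxeter groups by linear algebra on the Koszul complex. The proof uses no computer calculations, Hecke algebras, shift functors or parabolic induction.
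\end{abstract}

\maketitle

\section{Introduction}

The rational Cherednik algebra $H_c(W,\h)$ of a finite Coxeter group $W$ deforms the semidirect product of $W$ with the algebra of differential operators on its reflection representation $\h$ \cite{EG}. Its category $\mathcal{O}$ contains a standard module $M_c(\tau)$ and an irreducible module $L_c(\tau)$ for each irreducible representation $\tau$ of $W$ \cite{GGOR}. The characters of standard modules are known, so finding the character of $L_c(\tau)$ amounts to expanding it in standard modules in the Grothendieck group.

This was done for dihedral groups by Chmutova \cite{Chm}, for blocks of defect one by Rouquier \cite{R}, and for $W=H_3$ by Balagovi\'c and Puranik \cite{BP}. Later work on exceptional groups \cite{N,LS} is based on Hecke algebras and parabolic restriction, and refers to \cite{BP} for the characters in type $H_3$. We know of no other complete proof of that result. The proof in \cite{BP} reduces to six values of $c$ by means of the semisimplicity criterion, Rouquier's equivalences and shift functors. Those six values are then treated using Etingof's theorem on supports, the Bezrukavnikov--Etingof functors, and MAGMA computations of the contravariant form.

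This paper proves the same theorem without any of these tools. We show that the Jantzen filtration of a standard module satisfies
$$\sum_{i\ge1}M_c(\tau)^i=\sum_{\sigma}\Big(\frac1{|W|}\sum_{w\in W}\chi_{\h}(w^{m})\chi_\tau(w)\chi_\sigma(w)\Big)M_c(\sigma).$$
Here $m=h_c(\sigma)-h_c(\tau)$ is the difference of lowest weights, and the sum is over those $\sigma$ for which $m$ is a positive integer. For $H_3$ the coefficients depend only on $m$ modulo $30$ and can be read from the character table of $A_5$, so all numerators of $c$ are handled together. Unless $c$ has denominator $2$, the right hand side turns out to be zero or the class of one irreducible module, and this determines the characters. For denominator $2$ the formula leaves a few multiplicities open. They are fixed by the nonnegativity of Hilbert series.

Several ingredients come from earlier work. The filtration, and the method of extracting multiplicities from a sum formula, are due to Jantzen \cite{J}; for Cherednik algebras the filtration is studied in \cite{GN,SA}. The closest antecedent of our proof is \cite[Section 2]{DO}. There Dunkl and Opdam compute, for trivial $\tau$, the Laplacian that we use, and deduce that the Gram determinants of the contravariant form are products of linear factors. We obtain the multiplicities of such factors from the classical relation between the torsion of an exact complex and its Laplacian. Related results are the norm formulas for $G(r,1,n)$ in \cite{DG}, the sum formula for $q$-Schur algebras in \cite{JM}, and the Euler characteristic proof of sum formulas for algebraic groups in \cite{AK}. We have not found the displayed formula in the literature. Arguments with the pole of a Hilbert series at $t=1$ already occur in \cite{BP}.

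Section 2 fixes notation and lists the facts we quote, and Section 3 states the theorem. Section 4 proves the sum formula and the positivity lemma. Section 5 evaluates the coefficients for $H_3$, and Sections 6--8 deduce the theorem.

\section{Preliminaries}

The facts in Sections \ref{alg} and \ref{cat} are standard; see \cite[Section 3]{EM} and \cite{GGOR}. Nothing else about Cherednik algebras will be assumed.

\subsection{Rational Cherednik algebras}\label{alg}
Let $W$ be a finite Coxeter group, $\h\cong\h^*$ its complexified reflection representation, and $S$ its set of reflections. For $s\in S$ choose a root $\alpha_s\in\h^*$ and a coroot $\alpha_s^\vee\in\h$ with $(\alpha_s,\alpha_s^\vee)=2$. For $c\in\mathbb{C}$, the algebra $H_c=H_c(W,\h)$ is obtained from $\mathbb{C}W\ltimes \mathrm{T}(\h\oplus\h^*)$ by imposing
$$[x,x']=[y,y']=0,\qquad [y,x]=(x,y)-c\sum_{s\in S}(\alpha_s,y)(x,\alpha_s^\vee)s\qquad(x,x'\in\h^*,\ y,y'\in\h).$$
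Let $x_i$ and $y_i$ be dual orthonormal bases of $\h^*$ and $\h$, and put
$$\mathbf{h}=\sum_ix_iy_i+\frac{\dim\h}{2}-c\sum_{s\in S}s.$$

\subsection{Category $\mathcal{O}$}\label{cat}
The category $\mathcal{O}_c$ consists of the $H_c$-modules that are finitely generated over $\Sym\h^*$ and on which $\h$ acts locally nilpotently. Let $\tau$ be an irreducible representation of $W$, with character $\chi_\tau$, and let $\kappa(\tau)$ be the scalar by which $\sum_{s\in S}s$ acts on it. Recall that $\tau$ is defined over $\mathbb{R}$.

The standard module $M_c(\tau)$ is the space $\Sym\h^*\otimes\tau$, with the natural actions of $\h^*$ and $W$, and with $y\in\h$ acting by
$$\partial_y\otimes1-c\sum_{s\in S}\frac{(\alpha_s,y)}{\alpha_s}(1-s)\otimes s.$$
The element $\mathbf{h}$ acts on $\Sym^k\h^*\otimes\tau$ by $k+h_c(\tau)$, where $h_c(\tau)=\frac12\dim\h-c\kappa(\tau)$. The module $M_c(\tau)$ has a unique maximal submodule $J_c(\tau)$, with quotient $L_c(\tau)$. Objects of $\mathcal{O}_c$ have finite length, and each of the families $M_c(\tau)$ and $L_c(\tau)$ is a basis of the Grothendieck group. Sums and differences of modules are always taken in this group, and we often omit the index $c$. The character $\ch_V(w,t)=\mathrm{Tr}_V(wt^{\mathbf{h}})$ is additive in $V$, and
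\begin{equation}\label{chM}
\ch_{M_c(\tau)}(w,t)=\frac{\chi_\tau(w)\,t^{h_c(\tau)}}{\det_{\h^*}(1-wt)}.
\end{equation}

Fix a nondegenerate invariant symmetric bilinear form on $\tau$. It extends to a $W$-invariant symmetric bilinear form $B_c$ on $M_c(\tau)$, the contravariant form, for which $x_i$ and $y_i$ are adjoint. Distinct degrees are orthogonal, and $\ker B_c=J_c(\tau)$. By adjointness, $B_c$ is polynomial in $c$ in each degree. It is nondegenerate at $c=0$, where the $y_i$ act as partial derivatives.

\subsection{The group $H_3$}
We have $H_3=\{\pm\mathrm{Id}\}\times A_5$. Let $g_k\in A_5$ have order $k$, and put $\varphi=\frac{1+\sqrt5}2$ and $\varphi'=\frac{1-\sqrt5}2$. The characters of $A_5$ are in Table \ref{A5}.

\begin{table}[ht]
$$\begin{array}{|c||c|c|c|c|c|}\hline
&\mathrm{Id}&g_2&g_3&g_5&g_5^2\\ \hline
\#&1&15&20&12&12\\ \hline\hline
\one&1&1&1&1&1\\
\three&3&-1&0&\varphi&\varphi'\\
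\tthree&3&-1&0&\varphi'&\varphi\\
\four&4&0&1&-1&-1\\
\five&5&1&-1&0&0\\ \hline
\end{array}$$
\caption{The characters of $A_5$}\label{A5}
\end{table}

As in \cite{BP}, a subscript $\pm$ gives the action of $-\mathrm{Id}$, so that $\h=\three_-$ and $\one_-$ is the sign representation. The letter $\rho$ stands for either of $\three,\tthree$, and $\rho'$ for the other one. For $k$ prime to $5$ we set
$$\three^{(k)}=\three\ \text{ if }k\equiv\pm1\pmod 5,\qquad \three^{(k)}=\tthree\ \text{ if }k\equiv\pm2\pmod 5.$$
The reflections are the $15$ conjugates of $-g_2$. Hence
$$\kappa(\one_\pm)=\pm15,\qquad\kappa(\rho_\mp)=\pm5,\qquad\kappa(\five_\pm)=\pm3,\qquad\kappa(\four_\pm)=0.$$

\section{Main theorem}

The following is \cite[Theorem 3.1]{BP}, together with the inverse formulas of \cite[Theorem 3.2]{BP}.

\begin{theorem}\label{main}
Let $W=H_3$. Below, $r/d$ is a positive reduced fraction, $\varepsilon$ is the sign of $(-1)^r$, and $L(\tau)=M(\tau)$ for every $\tau$ not listed in the relevant case.
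\begin{enumerate}
\item If $c$ is not of the form $\pm r/d$ with $d\in\{2,3,5,6,10\}$, then $L_c(\tau)=M_c(\tau)$ for all $\tau$.

\item If $L_c(\tau)=\sum_\sigma n_{\tau,\sigma}M_c(\sigma)$, then $L_{-c}(\one_-\otimes\tau)=\sum_\sigma n_{\tau,\sigma}M_{-c}(\one_-\otimes\sigma)$. These two irreducible modules have the same dimension.

\item For $c=r/d$ with $d\in\{10,6,5,3\}$, consider the following chains $(\tau_0,\dots,\tau_l)$:
$$\begin{array}{ll}
d=10:&(\one_+,\three^{(r)}_-,\three^{(r)}_+,\one_-),\\[2pt]
d=6:&(\one_+,\five_+,\five_-,\one_-),\\[2pt]
d=5:&(\one_+,\four_\varepsilon,\three^{(2r)}_+)\ \text{ and }\ (\three^{(2r)}_-,\four_{-\varepsilon},\one_-),\\[2pt]
d=3:&(\one_+,\five_+,\four_\varepsilon)\ \text{ and }\ (\four_{-\varepsilon},\five_-,\one_-).
\end{array}$$
In each chain $L(\tau_i)=\sum_{j=i}^l(-1)^{j-i}M(\tau_j)$. In particular $M(\tau_i)=L(\tau_i)+L(\tau_{i+1})$ for $i<l$.

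\item For $c=r/2$ and both choices of $\rho$,
\begin{align*}
L(\one_+)&=M(\one_+)-M(\three_-)-M(\tthree_-)+M(\five_+)\\
&\qquad-M(\five_-)+M(\three_+)+M(\tthree_+)-M(\one_-),\\
L(\rho_-)&=M(\rho_-)-M(\five_+)+M(\five_-)-M(\rho_+),\\
L(\five_+)&=M(\five_+)-2M(\five_-)+M(\three_+)+M(\tthree_+)-M(\one_-),\\
L(\five_-)&=M(\five_-)-M(\three_+)-M(\tthree_+)+M(\one_-),\\
L(\rho_+)&=M(\rho_+)-M(\one_-).
\end{align*}
Equivalently,
\begin{align*}
M(\one_+)&=L(\one_+)+L(\three_-)+L(\tthree_-)+L(\five_+)+L(\five_-)+L(\one_-),\\
M(\rho_-)&=L(\rho_-)+L(\five_+)+L(\five_-)+L(\rho_+)+L(\one_-),\\
M(\five_+)&=L(\five_+)+2L(\five_-)+L(\three_+)+L(\tthree_+)+L(\one_-),\\
M(\five_-)&=L(\five_-)+L(\three_+)+L(\tthree_+)+L(\one_-),\\
M(\rho_+)&=L(\rho_+)+L(\one_-).
\end{align*}

\item For $c>0$, the finite dimensional irreducible modules are exactly
$$L_{r/10}(\one_+),\quad L_{r/6}(\one_+),\quad L_{r/2}(\one_+),\quad L_{r/2}(\three_-),\quad L_{r/2}(\tthree_-).$$
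Their dimensions are $r^3$, $5r^3$, $115r^3$, $10r^3$ and $10r^3$ respectively.

\item Put $Q_r=t^{-3(r-1)/2}\det_{\h^*}(1-wt^r)/\det_{\h^*}(1-wt)$. Then
\begin{align*}
\ch_{L_{r/10}(\one_+)}&=Q_r\qquad\text{if }r\equiv\pm1\pmod{10},\\
\ch_{L_{r/6}(\one_+)}&=Q_r\cdot(\chi_{\one_+}t^{-r}+\chi_{\three_-}+\chi_{\one_+}t^r),\\
\ch_{L_{r/2}(\three_-)}&=Q_r\cdot(\chi_{\three_-}t^{-r}+\chi_{\one_+}+\chi_{\three_+}+\chi_{\three_-}t^r),\\
\ch_{L_{r/2}(\tthree_-)}&=Q_r\cdot(\chi_{\tthree_-}t^{-r}+\chi_{\four_+}+\chi_{\tthree_-}t^r).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) are proved in Section \ref{coeff}, parts (3)--(5) in Sections \ref{chains} and \ref{half}, and part (6) in Section \ref{chars}.
\end{proof}

\begin{remark}
The arXiv version of \cite{BP} prints the formulas in (6) without the factor $t^{-3(r-1)/2}$. This factor only shifts the grading. It is needed with the definition $\ch=\mathrm{Tr}(wt^{\mathbf{h}})$, because the lowest power of $t$ in $\ch_{L_c(\tau)}$ is $t^{h_c(\tau)}$.
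\end{remark}

\section{Several techniques}

In Sections \ref{filt} and \ref{sumsec}, $W$ is any finite Coxeter group. We fix $c\in\mathbb{C}$ and write $z$ for a variable value of the parameter.

\subsection{The Jantzen filtration}\label{filt}
Let $\beta_z$ be a polynomial family of symmetric forms on a finite dimensional space $U$, whose Gram determinant is not identically zero. Let $U^i$ be the space of values $u(c)$ of those $u(z)\in U[z]$ for which $(z-c)^i$ divides $\beta_z(u(z),v)$ for every $v\in U$. Then $U^1=\ker\beta_c$. Putting the Gram matrix in Smith normal form, we see that $\dim U^i$ is the number of its invariant factors divisible by $(z-c)^i$. So the order of vanishing of the determinant at $z=c$ is
\begin{equation}\label{smith}
\ord_c\det\beta_z=\sum_{i\ge1}\dim U^i.
\end{equation}
The construction commutes with orthogonal direct sums, and with tensoring by a space with a constant nondegenerate form.

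Apply this to $B_z$ in each degree of $\Sym\h^*\otimes\tau$. We get graded subspaces
$$J(\tau)=M(\tau)^1\supseteq M(\tau)^2\supseteq\cdots$$
with zero intersection. They are $H_c$-submodules, because each generator $x_i,y_i,w$ of $H_z$, as well as its adjoint, acts polynomially in $z$. Since $M(\tau)$ has finite length, only finitely many are nonzero. Put
$$N(\tau)=\sum_{i\ge1}M(\tau)^i.$$
The first term is $J(\tau)$ and the others are submodules of it, which proves the following.

\begin{lemma}\label{rule}
An irreducible module occurs in $J(\tau)$ if and only if it occurs in $N(\tau)$. Its multiplicity in $J(\tau)$ is at most its multiplicity in $N(\tau)$.
\end{lemma}

\subsection{The sum formula}\label{sumsec}

\begin{theorem}\label{sum}
Write $N(\tau)=\sum_\sigma a_{\tau,\sigma}M(\sigma)$, and let $m=h_c(\sigma)-h_c(\tau)=c(\kappa(\tau)-\kappa(\sigma))$. If $m$ is a positive integer, then
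$$a_{\tau,\sigma}=\frac1{|W|}\sum_{w\in W}\chi_{\h}(w^m)\chi_\tau(w)\chi_\sigma(w).$$
Otherwise $a_{\tau,\sigma}=0$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to determinants.}
Write $\Lambda^j=\Lambda^j\h^*$ and $M^i_k=M(\tau)^i\cap(\Sym^k\h^*\otimes\tau)$, so that $M^i_0=0$ for $i\ge1$. Multiply the character of $N(\tau)$ by $\det_{\h^*}(1-wt)=\sum_j(-t)^j\chi_{\Lambda^j}(w)$. By \eqref{chM},
$$\sum_\sigma a_{\tau,\sigma}\,\chi_\sigma\,t^{h_c(\sigma)}=\sum_{i,k\ge1}\sum_{j\ge0}(-1)^j\chi_{M^i_k\otimes\Lambda^j}\,t^{h_c(\tau)+k+j}.$$
Thus $a_{\tau,\sigma}=0$ unless $m$ is a positive integer. Fix $\sigma$ for which it is, and let
$$C_j=\text{the $\sigma$-isotypic component of }(\Sym^{m-j}\h^*\otimes\tau)\otimes\Lambda^j.$$
Give $C_j$ the form $\beta_z$ which is the product of $B_z$ and the standard form on $\Lambda^j$, and let $D_j(z)$ be its Gram determinant. Distinct isotypic components are orthogonal, so $D_j(0)\ne0$, and $C_j^i$ is the $\sigma$-isotypic component of $M^i_{m-j}\otimes\Lambda^j$. Comparing coefficients of $\chi_\sigma t^{h_c(\sigma)}$ and using \eqref{smith}, we get
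\begin{equation}\label{alt}
a_{\tau,\sigma}\dim\sigma=\sum_j(-1)^j\ord_cD_j.
\end{equation}

\emph{Step 2: the Laplacian} (compare \cite[Section 2]{DO}).
On $\Lambda^\bullet$, let $\theta_i$ be exterior multiplication by $x_i$ and let $\iota_i$ be contraction with $y_i$. On $M_z(\tau)\otimes\Lambda^\bullet$ define
$$\partial=\sum_ix_i\otimes\iota_i,\qquad\delta=\sum_iy_i\otimes\theta_i.$$
These operators commute with $W$, so they give maps $\partial:C_j\to C_{j-1}$ and $\delta:C_{j-1}\to C_j$, which are adjoint for $\beta_z$. Contraction with $\alpha_s^\vee$ followed by multiplication by $\alpha_s$ equals $1-s$ on $\Lambda^\bullet$: both operators are $0$ on $\Lambda^\bullet\ker\alpha_s^\vee$ and $2$ on $\alpha_s\wedge\Lambda^\bullet\ker\alpha_s^\vee$. Therefore, on $C_j$,
\begin{align*}
\partial\delta+\delta\partial&=\sum_ix_iy_i\otimes1+\sum_{i,l}[y_i,x_l]\otimes\theta_i\iota_l\\
&=\Big(m-j-z\kappa(\tau)+z\sum_{s\in S}s\otimes1\Big)+\Big(j-z\sum_{s\in S}s\otimes(1-s)\Big)\\
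&=m-z\kappa(\tau)+z\kappa(\sigma).
\end{align*}
Call this scalar $\lambda$. It equals $m(1-z/c)$, so it has a simple zero at $z=c$.

\emph{Step 3: cancellation.}
The Koszul differential $\partial$ is independent of $z$, and is exact in total degree $m>0$. Putting $Z_j=C_j\cap\ker\partial$, we thus have exact sequences
$$0\to Z_j\to C_j\xrightarrow{\ \partial\ }Z_{j-1}\to0.$$
Fix a basis of each $Z_j$, and let $G_j(z)$ be the Gram determinant of $\beta_z$ in this basis (equal to $1$ if $Z_j=0$). We may compute $D_j$ using the basis of $Z_j$ together with lifts of the basis of $Z_{j-1}$. The result does not depend on the lifts, since changing them is a unitriangular change of basis.

Let $z\ne c$. By Step 2, $\lambda^{-1}\delta v$ is a lift of $v\in Z_{j-1}$. For $u\in Z_j$ and $v,v'\in Z_{j-1}$, adjointness gives
$$\beta_z(\lambda^{-1}\delta v,u)=0,\qquad\beta_z(\lambda^{-1}\delta v,\lambda^{-1}\delta v')=\lambda^{-1}\beta_z(v,v').$$
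Hence $D_j=G_j\,G_{j-1}\,\lambda^{-\dim Z_{j-1}}$. In particular the $G_j$ are nonzero polynomials, and their contributions to \eqref{alt} cancel. Since $\dim C_j=\dim Z_j+\dim Z_{j-1}$, what remains is
$$a_{\tau,\sigma}\dim\sigma=\sum_j(-1)^j\dim Z_j=\sum_j(-1)^{j-1}j\dim C_j.$$

\emph{Step 4: Newton's identity.}
We have shown that $a_{\tau,\sigma}$ is the coefficient of $\chi_\sigma$ in $\chi_\tau\sum_j(-1)^{j-1}j\,\chi_{\Lambda^j}\chi_{\Sym^{m-j}\h^*}$. The value of the last sum at $w$ is the coefficient of $t^m$ in
$$\frac{-t\frac{d}{dt}\det_{\h^*}(1-wt)}{\det_{\h^*}(1-wt)}=\sum_{k\ge1}\chi_{\h}(w^k)\,t^k,$$
which is $\chi_\h(w^m)$.
\end{proof}

\subsection{Growth of a module}
From now on $W=H_3$. For $V=\sum_\sigma n_\sigma M(\sigma)$ define the additive invariants
$$\mu_k(V)=\sum_\sigma n_\sigma\,\kappa(\sigma)^k\dim\sigma,\qquad\mu(V)=(\mu_0(V),\mu_1(V),\mu_2(V)).$$
Their values on standard modules are as follows.
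$$\begin{array}{|c||c|c|c|c|}\hline
&M(\one_\pm)&M(\rho_\mp)&M(\five_\pm)&M(\four_\pm)\\ \hline
\mu&(1,\pm15,225)&(3,\pm15,75)&(5,\pm15,45)&(4,0,0)\\
\mu_3&\pm3375&\pm375&\pm135&0\\ \hline
\end{array}$$

\begin{lemma}\label{growth}
Let $c>0$ and let $V$ be a module in $\mathcal{O}_c$. If $\mu(V)\neq0$, then the first nonzero entry of $\mu(V)$ is positive and $V$ is infinite dimensional. If $\mu(V)=0$, then $\dim V=c^3\mu_3(V)/6$.
\end{lemma}

\begin{proof}
For $u>0$, formula \eqref{chM} gives
$$\ch_V(\mathrm{Id},e^{-u})=\frac1{(2\sinh(u/2))^3}\sum_{k\ge0}\mu_k(V)\frac{(cu)^k}{k!}.$$
The left side is nonnegative, and tends to $\dim V\in[0,\infty]$ as $u\to0$. The denominator on the right is asymptotic to $u^3$.
\end{proof}

\section{Coefficients of the sum formula}\label{coeff}

\subsection{Reduction to positive rational $c$}
The assignment $x\mapsto x$, $y\mapsto y$, $w\mapsto\chi_{\one_-}(w)w$ is an isomorphism $H_{-c}\to H_c$. Pulling back along it takes $M_c(\tau)$ to $M_{-c}(\one_-\otimes\tau)$, and likewise for the irreducible quotients. This proves Theorem \ref{main}(2).

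If $c=0$ or $c\notin\mathbb{Q}$, then $m$ is never a positive integer. So all $N(\tau)$ vanish, and all standard modules are irreducible. We may therefore assume that $c=r/d>0$ is a reduced fraction, with $d\ge1$ arbitrary.

\subsection{Evaluation of the coefficients}
Let $m=c(\kappa(\tau)-\kappa(\sigma))$ be a positive integer. Summing over $\pm\mathrm{Id}$ in Theorem \ref{sum} shows that $a_{\tau,\sigma}=0$ unless the product of the subscripts of $\tau$ and $\sigma$ is $(-1)^m$. Assume that this parity condition holds. Then $a_{\tau,\sigma}$ is the corresponding average over $A_5$.

Put $e_k=1$ if $k\mid m$, and $e_k=0$ otherwise. Put $f=1$ if $5\nmid m$ and $\rho=\three^{(2m)}$, and $f=0$ otherwise. We have $\chi_\three(g_2^m)=4e_2-1$ and $\chi_\three(g_3^m)=3e_3$. Writing $\chi=\chi_\tau\chi_\sigma$, we get
\begin{equation}\label{sixty}
60\,a_{\tau,\sigma}=3\chi(\mathrm{Id})+15(4e_2-1)\chi(g_2)+60e_3\chi(g_3)+12P(\chi),
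\end{equation}
where $P(\chi)=p\,\chi(g_5)+p'\chi(g_5^2)$, and $(p,p')$ is $(\varphi,\varphi')$, $(\varphi',\varphi)$ or $(3,3)$ according as $m\equiv\pm1$, $\pm2$ or $0\pmod5$. In particular
$$P(1)=1+5e_5,\qquad P(\chi_\rho)=3-5f.$$
These two values are enough, because on elements of order $5$ we have $\chi_\rho^2=\chi_\rho+1$, $\chi_\rho\chi_{\rho'}=\chi_\four=-1$ and $\chi_\five=0$. For example,
$$60\,a_{\rho_-,\rho_+}=27+15(4e_2-1)+12(4+5e_5-5f)=60(1+e_2+e_5-f).$$

Replacing $(\tau,\sigma)$ by $(\one_-\otimes\sigma,\one_-\otimes\tau)$ changes neither $m$ nor $\chi$. Thus
\begin{equation}\label{symm}
a_{\tau,\sigma}=a_{\one_-\otimes\sigma,\,\one_-\otimes\tau},
\end{equation}
and it suffices to treat the pairs with $\kappa(\tau)>\kappa(\sigma)\ge-\kappa(\tau)$. Table \ref{tab} lists all of them. Its second column gives $m$ and the parity it must have, and the third gives the denominators $d$ for which this is possible. In the rows involving $\four$ we have $m\equiv r\pmod 2$, and the parity condition selects the subscript shown. The fourth column is the value given by \eqref{sixty}, and the last five columns specialize it.

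\begin{table}[ht]
\small
$$\begin{array}{|l|l|l|l||c|c|c|c|c|}\hline
\tau,\ \sigma&m&\text{possible }d&a_{\tau,\sigma}&d=10&d=6&d=5&d=3&d=2\\ \hline\hline
\one_+,\ \rho_-&10c\text{, odd}&2,10&1-e_2-f&1&&&&1\\
\one_+,\ \five_+&12c\text{, even}&1,2,3,6&e_2-e_3&&1&&1&\\
\one_+,\ \four_\varepsilon&15c&1,3,5,15&e_3-e_5&&&1&-1&\\
\one_+,\ \five_-&18c\text{, odd}&2,6,18&e_2-e_3&&-1&&&-1\\
\one_+,\ \rho_+&20c\text{, even}&1,2,5,10&1-e_2-f&-1&&-1&&\\
\one_+,\ \one_-&30c\text{, odd}&2,6,10,30&e_2+e_3+e_5&1&1&&&2\\ \hline
\rho_-,\ \five_+&2c\text{, odd}&2&1-e_2&&&&&1\\
\rho_-,\ \four_{-\varepsilon}&5c&1,5&f&&&1&&\\
\rho_-,\ \five_-&8c\text{, even}&1,2,4&1-e_2&&&&&\\
\rho_-,\ \rho_+&10c\text{, odd}&2,10&1+e_2+e_5-f&1&&&&2\\
\rho_-,\ \rho'_+&10c\text{, odd}&2,10&e_2-e_5&&&&&-1\\ \hline
\five_+,\ \four_\varepsilon&3c&1,3&1-e_3&&&&1&\\
\five_+,\ \five_-&6c\text{, odd}&2,6&1+e_2+e_3&&1&&&2\\ \hline
\end{array}$$
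\caption{The coefficients $a_{\tau,\sigma}$ for $c=r/d$. Empty entries are $0$. In rows involving $\rho$, the column $d=10$ refers to $\rho=\three^{(r)}$ and the column $d=5$ to $\rho=\three^{(2r)}$; the other choice of $\rho$ gives $0$. The column $d=2$ holds for both choices.}\label{tab}
\end{table}

The other denominators in the third column are $1$, $4$, $15$, $18$ and $30$. Wherever one of them occurs, the expression in the fourth column is $0$. So for $d\notin\{2,3,5,6,10\}$ all $N(\tau)$ vanish, and Theorem \ref{main}(1) follows from Lemma \ref{rule}.

\section{Calculations for $c=r/10$, $r/6$, $r/5$ and $r/3$}\label{chains}

For these denominators, Table \ref{tab} and \eqref{symm} say that along each chain of Theorem \ref{main}(3)
$$N(\tau_i)=M(\tau_{i+1})-M(\tau_{i+2})+\dots\pm M(\tau_l)\quad(i<l),$$
and that every other $N(\tau)$, including $N(\tau_l)$, is zero. Whenever $N(\tau)=0$ we have $L(\tau)=M(\tau)$. Suppose that the formula of the theorem holds for $L(\tau_{i+1})$. Then $N(\tau_i)=L(\tau_{i+1})$, so $J(\tau_i)=L(\tau_{i+1})$ by Lemma \ref{rule}, and the formula holds for $L(\tau_i)$. Descending induction on $i$ proves part (3).

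Now apply Lemma \ref{growth}. In every chain $\mu_0(L(\tau_i))>0$ for $i\ge1$. Also $\mu_2(L(\tau_0))=300$ if $d=5$, and $\mu_2(L(\tau_0))=180$ if $d=3$. So all these modules are infinite dimensional. For $d=10$ and $d=6$ we find $\mu(L(\one_+))=0$, with $\mu_3=6000$ and $\mu_3=6480$ respectively. The dimensions are therefore $r^3$ and $5r^3$.

\section{Calculations for $c=r/2$}\label{half}

We go through the modules in order of decreasing $h_c(\tau)$. Each time we read $N(\tau)$ from Table \ref{tab} and \eqref{symm}, expand it in irreducible modules using the preceding steps, and apply Lemmas \ref{rule} and \ref{growth}.

\subsection{The modules $M(\four_\pm)$, $M(\one_-)$ and $M(\rho_+)$}
Since $N(\four_\pm)=N(\one_-)=0$, the modules $M(\four_\pm)$ and $M(\one_-)$ are irreducible. Next, $N(\rho_+)=M(\one_-)$, so $M(\rho_+)=L(\rho_+)+L(\one_-)$. This gives
$$\mu(L(\one_-))=(1,-15,225),\qquad\mu(L(\rho_+))=(2,0,-150).$$

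\subsection{The module $M(\five_-)$}
We have
$$N(\five_-)=M(\three_+)+M(\tthree_+)=L(\three_+)+L(\tthree_+)+2L(\one_-).$$
All three of these irreducible modules occur in $M(\five_-)$. One copy of each already accounts for $\mu_0(M(\five_-))=5=2+2+1$, and $\mu_0$ is nonnegative on modules. So each occurs once:
$$M(\five_-)=L(\five_-)+L(\three_+)+L(\tthree_+)+L(\one_-),\qquad\mu(L(\five_-))=(0,0,120).$$

\subsection{The modules $M(\five_+)$ and $M(\rho_-)$}
We have
$$N(\five_+)=2M(\five_-)-M(\one_-)=2L(\five_-)+2L(\three_+)+2L(\tthree_+)+L(\one_-).$$
The same count of $\mu_0$ shows that, for some $a\in\{1,2\}$,
$$M(\five_+)=L(\five_+)+aL(\five_-)+L(\three_+)+L(\tthree_+)+L(\one_-).$$
Hence $\mu(L(\five_+))=(0,30,120(1-a))$, and
$$N(\rho_-)=M(\five_+)+2M(\rho_+)-M(\rho'_+)=L(\five_+)+aL(\five_-)+3L(\rho_+)+2L(\one_-).$$
Since $\mu_0(M(\rho_-))=3=2+1$, the modules $L(\rho_+)$ and $L(\one_-)$ occur once in $M(\rho_-)$. So for each $\rho$ there is $b\ge1$ with
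$$M(\rho_-)=L(\rho_-)+L(\five_+)+bL(\five_-)+L(\rho_+)+L(\one_-).$$
It follows that $\mu(L(\rho_-))=(0,0,120(a-1-b))$. By Lemma \ref{growth}, $a\ge b+1$. This forces $a=2$, $b=1$ and $\mu(L(\rho_-))=0$.

\subsection{The module $M(\one_+)$}
Finally,
\begin{align*}
N(\one_+)&=M(\three_-)+M(\tthree_-)-M(\five_-)+2M(\one_-)\\
&=L(\three_-)+L(\tthree_-)+2L(\five_+)+L(\five_-)+3L(\one_-).
\end{align*}
Since $\mu_0(M(\one_+))=1$, the module $L(\one_-)$ occurs once in $M(\one_+)$. So for some $q\ge1$,
$$M(\one_+)=L(\one_+)+L(\three_-)+L(\tthree_-)+qL(\five_+)+L(\five_-)+L(\one_-).$$
Then $\mu(L(\one_+))=(0,30(1-q),120(q-1))$, and Lemma \ref{growth} forces $q=1$ and $\mu(L(\one_+))=0$.

We have proved the second list of formulas in Theorem \ref{main}(4). Solving it from the bottom line upwards gives the first list. The irreducible modules with $\mu=0$ are $L(\one_+)$ and the two modules $L(\rho_-)$. From the first list,
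$$\mu_3(L(\one_+))=6750-2\cdot750+270=5520,\qquad\mu_3(L(\rho_-))=750-270=480.$$
Multiplying by $c^3/6=r^3/48$ gives the dimensions $115r^3$ and $10r^3$. Together with part (1) and Section \ref{chains}, this proves part (5).

\section{Characters of the finite dimensional modules}\label{chars}

For each module in Theorem \ref{main}(6), the expansion in standard modules is the same as for $r=1$. Since $h_{r/d}(\sigma)=r\,h_{1/d}(\sigma)-\frac32(r-1)$, formula \eqref{chM} gives
$$\ch_{L_{r/d}(\tau)}(w,t)=Q_r\cdot\ch_{L_{1/d}(\tau)}(w,t^r).$$
It remains to treat $r=1$. We use the following identities for $A_5$, which follow from Table \ref{A5}:
$$\Sym^2\three=\one+\five,\qquad\three\otimes\three=\one+\three+\five,\qquad\three\otimes\tthree=\four+\five,\qquad\five\otimes\three=\five\otimes\tthree.$$

The module $L_{1/10}(\one_+)$ has dimension $1$ and lowest weight $0$, so its character is $1$.

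In weights at most $1$, the character of $L_{1/6}(\one_+)$ is that of $M(\one_+)-M(\five_+)$. Its weight spaces of weights $-1,0,1$ are therefore $\one_+$, $\three_-$ and $\Sym^2\h^*-\five_+=\one_+$. These exhaust its dimension $5$.

In weights at most $1$, the character of $L_{1/2}(\rho_-)$ is that of $M(\rho_-)-M(\five_+)$. Its weight spaces of weights $-1,0,1$ are
$$\rho_-,\qquad\three_-\otimes\rho_--\five_+,\qquad(\one_++\five_+)\otimes\rho_--\three_-\otimes\five_+=\rho_-.$$
The middle one is $\one_++\three_+$ for $\rho=\three$, and $\four_+$ for $\rho=\tthree$. These exhaust the dimension $10$, which completes the proof of Theorem \ref{main}.

\end{document}
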